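\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ve}{\mathbf}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Narrow patterns and the limits of transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

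\begin{abstract}
Dense subsets of the primes up to $N$ contain $k$-term progressions with common difference at most $(\log N)^{2^{O(k)}}$, and Tao and Ziegler conjectured that the exponent can be lowered to $k-1+o(1)$. We prove two results about this gap. First, an almost exponential loss is inherent in the transference method. For all but an exponentially small proportion of the $k$-point patterns $x+a_1d,\dots,x+a_kd$, we construct a set which obeys the Hardy--Littlewood asymptotic for all tuples of bounded length, and which has a dense subset containing $o(1)$ times the expected number of copies of the pattern for every $d$ up to $(\log N)^{\exp(ck/\log k)}$. Second, the exponent $k-1$ is correct for sifted sets. For every pattern, and in particular for progressions of every length, dense subsets of the $z$-rough numbers contain a copy with $d=O((\log z)^{k-1})$, provided that $\log z\leq c(\log N)^{1/(k-1)}$. The conjecture for the primes themselves remains open.
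\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT08} proved that dense subsets of the primes contain $k$-term arithmetic progressions ($k$-APs) for every $k$. Tao and Ziegler \cite{TZ15} showed that the common difference may be taken to be a power of $\log N$. Shao obtained the exponent $(k-1)2^{k-2}$ in \cite{Shao17}, and has recently improved it as follows \cite{Shao26a}.

\begin{theorem}[Narrow progressions in the primes]\label{thm:shao}
Let $k\geq3$ and $\delta,\eps>0$, and let $N$ be large. Every set of at least $\delta N/\log N$ primes in $[N]$ contains a $k$-AP with common difference $0<d\ll_{k,\delta,\eps}(\log N)^{k2^{k-3}+\eps}$.
\end{theorem}

Here $[N]=\{1,\dots,N\}$. The exponent cannot be smaller than $k-1$. By the theorems of Conlon--Gowers \cite{CG16} and Schacht \cite{Sch16}, the value $k-1$ is correct for a random set of density $1/\log N$. This led Tao and Ziegler to conjecture the exponent $k-1+o(1)$ for the primes.

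The upper bounds are proved by transference. One places the primes under a majorant $\nu$, verifies finitely many \emph{linear forms conditions}, which say that certain correlations of $\nu$ are those of a random set, and applies a relative Szemer\'edi theorem. The factor $2^k$ comes from the conditions of Conlon, Fox and Zhao \cite{CFZ15}. It is pointed out in \cite{Shao17} that a smaller exponent calls for simpler conditions, and the gain in \cite{Shao26a} is obtained by changing them. This leaves two questions. How far can \emph{any} choice of linear forms conditions go? And is the prediction of the random model correct for sets produced by a sieve?

We study both questions for general patterns. A \emph{pattern} is a vector $\ve a=(a_1,\dots,a_k)$ of $k\geq3$ distinct integers whose differences have greatest common divisor $1$. A \emph{copy} of $\ve a$ with difference $d\neq0$ is a tuple of integers $(x+a_1d,\dots,x+a_kd)$. The transference arguments do not distinguish between patterns: the conditions of \cite{CFZ15} involve $k2^{k-1}$ linear forms whatever $\ve a$ is, and lead to an exponent $2^{O(k)}$.

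In Definition~\ref{def:typical} we specify a class of \emph{typical} patterns, whose lower density in $\Z^k$ is $1-O(e^{-k/18})$. Our first result shows that for these patterns even the Hardy--Littlewood conjectures are consistent with an almost exponential threshold. For distinct integers $h_1,\dots,h_t$ occupying $\omega_p$ classes modulo $p$, let $\FS(\ve h)=\prod_p(1-\omega_p/p)(1-1/p)^{-t}$ be the singular series.

\begin{theorem}[Hardy--Littlewood sets with few narrow patterns]\label{thm:HL}
There is an absolute constant $c>0$ with the following property. Let $k$ be sufficiently large, let $\ve a\in\Z^k$ be a typical pattern, and put $M_k=\exp(ck/\log k)$. Then for large $N$ there are sets $A\subset S\subset[2N]$ such that:
\begin{enumerate}
\item for each fixed $t$, uniformly in distinct integers $h_1,\dots,h_t\in[0,N]$,
\[ \#\{n\in[N]:n+h_1,\dots,n+h_t\in S\}=(1+o(1))\,\FS(\ve h)\frac{N}{(\log N)^t}; \]
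\item $|A|=(2^{-k}+o(1))|S|$;
\item uniformly in $0<|d|\leq(\log N)^{M_k}$, the number of copies of $\ve a$ in $A$ with difference $d$ is $o(1)\cdot\FS(d\ve a)N/(\log N)^k$.
\end{enumerate}
\end{theorem}

The same construction answers the first question in the usual language of transference. For $f:\Z/N\Z\to\R$ write
\[ \Lambda_D(f)=\E_{n\in\Z/N\Z}\,\E_{d\in[D]}\,f(n+a_1d)\cdots f(n+a_kd). \]

\begin{theorem}[Failure of the relative Szemer\'edi theorem]\label{thm:relative}
Let $k$, $\ve a$ and $M_k$ be as above. For large $N$ there are functions $f\leq\nu$ from $G=\Z/N\Z$ to $\{0,\log N\}$ such that:
\begin{enumerate}
\item $\E_{n\in G}\,\nu(n+h_1)\cdots\nu(n+h_t)=1+o(1)$ for each fixed $t$, uniformly in distinct $h_1,\dots,h_t\in G$;
\item $\E f=2^{-k}+o(1)$;
\item $\Lambda_D(f)=o(1)$, uniformly in $1\leq D\leq(\log N)^{M_k}$.
\end{enumerate}
\end{theorem}

Since $\nu^2=\nu\log N$, property (1) also determines the correlations with repeated shifts. Thus $\nu$ satisfies every linear forms condition, at every width, that a random set of density $1/\log N$ satisfies in expectation. It follows that no such conditions, however many forms they involve, give a relative Szemer\'edi theorem for all $k$-point patterns with an exponent smaller than $M_k$. Up to the factor $\log k$, the shape $2^{O(k)}$ is best possible.

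The random model does give the right answer for the sieve of Eratosthenes, as long as the sieve is stopped early. An integer is \emph{$z$-rough} if it has no prime factor $p\leq z$. The $z$-rough numbers have density of order $1/\log z$.

\begin{theorem}[Narrow patterns in rough numbers]\label{thm:rough}
For every pattern $\ve a\in\Z^k$ and every $\delta>0$ there is a constant $C$ such that the following holds whenever $z\geq2$ and $\log N\geq C(\log z)^{k-1}$. Every set of at least $\delta N/\log z$ $z$-rough numbers in $[N]$ contains a copy of $\ve a$ with
\[ 0<|d|\leq C(\log z)^{k-1}. \]
\end{theorem}

For $\ve a=(0,1,\dots,k-1)$ this is the analogue of the Tao--Ziegler conjecture for rough numbers, for every $k$ and with no $o(1)$ in the exponent. The deletion argument of \cite[Proposition~1]{TZ15} shows that the bound for $d$ is sharp apart from the constant. The proof sieves tuples of length about $(\log z)^{k-2}$, and so it uses information that linear forms conditions do not contain.

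\begin{remark}[What is not proved]
We do not improve Theorem~\ref{thm:shao}. The primes correspond to $\log z\asymp\log N$, which is outside the range of Theorem~\ref{thm:rough}. Theorems~\ref{thm:HL} and~\ref{thm:relative} concern the number of copies, which is what a relative Szemer\'edi theorem controls; they do not assert that there are no copies. Finally, they do not cover $k$-APs, which are not typical (see Remark~\ref{rem:AP}). What they say about $k$-APs is that a proof of an exponent below $M_k$ from linear forms conditions would have to exploit the particular coefficients $0,1,\dots,k-1$.
\end{remark}

\section{Outline of proof}\label{sec:outline}

\emph{Conventions.} The pattern $\ve a$ is fixed, and implied constants may depend on it, except in Section~\ref{sec:covers}, where they are absolute. For $e=(x,d)$ put $\pi_i(e)=x+a_id$. We identify a copy of $\ve a$ with the corresponding pair $e\in\Z^2$. We write $\supp e=\{\pi_1(e),\dots,\pi_k(e)\}$, and $\supp E=\bigcup_{e\in E}\supp e$ for $E\subset\Z^2$. The notation $1\pm\eta$ stands for a number in $[1-\eta,1+\eta]$.

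To prove Theorems~\ref{thm:HL} and~\ref{thm:relative}, we give each integer a hidden label in $\{\pm1\}^k$, and construct a random set in which almost every copy of $\ve a$ satisfies a parity constraint on its labels. Once the labels are forgotten, the constraint can only be detected on configurations in which the parities cancel.

\begin{definition}[Even covers]\label{def:cover}
Let $I\subset[k]$. A finite nonempty set $E\subset\Z^2$ is an \emph{even $I$-cover} if, for each $i\in I$, every fibre of $\pi_i|_E$ has even size. When $I=[k]$ we simply call it an \emph{even cover}. Let $\CC(E)$ be the vector space of maps $w:E\to\Q^2$ such that
\begin{equation}\label{eq:deform}
\pi_i(w(e))=\pi_i(w(e'))\quad\text{whenever }i\in[k]\text{ and }\pi_i(e)=\pi_i(e').
\end{equation}
Finally, taking the infimum over all even covers, define
\[ \rho(\ve a)=\inf_E\frac{|\supp E|}{\dim\CC(E)}. \]
\end{definition}

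Thus $\rho(\ve a)$ is the least number of points per degree of freedom in an even cover. In a random set of density $\alpha$, even covers of diameter at most $\alpha^{-\rho(\ve a)}$ are rare. The next proposition says that up to this scale the parity constraint can be hidden completely.

\begin{proposition}[The local model]\label{prop:model}
Suppose that $\rho(\ve a)\geq m\geq2$. Let $t\geq k$ and $\eta\in(0,1)$, and let $\alpha>0$ be sufficiently small in terms of $\ve a,m,t,\eta$. For every interval $B$ of at most $\alpha^{-m}$ integers there is a random pair of sets $A\subset S\subset B$ such that:
\begin{enumerate}
\item $\prob(T\subset S)=(1\pm\eta)\alpha^{|T|}$ for every $T\subset B$ with $|T|\leq t$;
\item $\prob(n\in A)=(1\pm\eta)2^{-k}\alpha$ for every $n\in B$;
\item $\prob(\supp e\subset A)\leq\eta\alpha^k$ for every copy $e$ of $\ve a$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Even covers of typical patterns]\label{prop:rho}
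There is an absolute constant $c_1>0$ such that, for $k$ sufficiently large, every typical pattern $\ve a\in\Z^k$ has $\rho(\ve a)\geq\exp(c_1k/\log k)$.
\end{proposition}

Proposition~\ref{prop:model} is proved in Sections~\ref{sec:plant} and~\ref{sec:correct}. The first step multiplies together many independent small perturbations of the constant function, so that only the shortest relations among them survive. Sah, Sawhney, Tidor and Zhao \cite{SSTZ21} used this device for sparse graphs, and a related product construction appears in Shao's recent work \cite{Shao26b} on Gowers-uniform sets with few progressions. Proposition~\ref{prop:rho} is proved in Section~\ref{sec:covers}. Even covers are close relatives of the switching components of discrete tomography, and our lower bound for their size follows the strategy of Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n} \cite{MPS08}.

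Theorem~\ref{thm:rough} is proved in Section~\ref{sec:rough}, which can be read on its own. There the small primes are handled by transference, and the large primes by hypergraph containers \cite{BMS15,ST15} together with the large sieve.

\begin{proof}[Deduction of Theorems~\ref{thm:HL} and~\ref{thm:relative} from Propositions~\ref{prop:model} and~\ref{prop:rho}]
Take $c=c_1/2$ and $m=M_k+2$, so that $\rho(\ve a)\geq m$ for large $k$. Write $L=\log N$ and $H=\lfloor L^{m-1}\rfloor$. By diagonalization it is enough to fix $t\geq k$ and $\eta>0$, and to obtain the conclusions for tuples of length at most $t$, with $O_t(\eta)+o(1)$ in place of $o(1)$.

We begin with Theorem~\ref{thm:relative}. Let $\alpha=1/L$, and identify $G$ with $[N]$. Cut $[N]$ into consecutive blocks of length $H$, the last of which may be shorter. Apply Proposition~\ref{prop:model} independently on each block, and let $A\subset S$ be the unions of the resulting sets. Then $\prob(T\subset S)=(1+O_t(\eta))\alpha^{|T|}$ whenever $|T|\leq t$.

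If $0<|d|\leq L^{m-2}$, then only $O(N/L)$ copies with difference $d$ meet two blocks or wrap around. Each of them lies in $S$ with probability $O(\alpha^k)$. So the expected number of copies in $A$ with difference $d$ is at most
\begin{equation}\label{eq:expected}
\eta\alpha^kN+O(\alpha^kN/L).
\end{equation}
Consider the random variables $|A|$, $|S|$, the number of copies in $A$ with a given difference, and the number of $n\in[N]$ with $n+h_1,\dots,n+h_s\in S$ for given shifts, where $s\leq t$. There are $N^{O(t)}$ of them, and each changes by at most $tH$ when one block is resampled. By the bounded differences inequality, each is within $N^{2/3}$ of its mean except with probability $O(\exp(-N^{1/4}))$. Fix an outcome in which all of them are this close to their means. Then $\nu=L\cdot1_S$ and $f=L\cdot1_A$ have the required properties.

For Theorem~\ref{thm:HL}, let $P$ be the product of the primes up to $L/10$, so that $P\leq N^{1/5}$. Take $\alpha=P/(\varphi(P)L)\ll(\log L)/L$, and note that we still have $H\leq\alpha^{-m}$. Carry out the same construction on $[2N]$, and then discard the integers that are not coprime to $P$. The expectation of the count in (1), for a tuple of length $s\leq t$, is
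\[ (1+O_t(\eta))\,\alpha^s\,(N+O(P))\prod_{p\leq L/10}\Big(1-\frac{\omega_p}{p}\Big). \]
At most $O_t(L/\log L)$ primes $p>L/10$ divide one of the differences $h_i-h_j$. Hence the primes $p>L/10$ contribute a factor $1+o(1)$ to $\FS(\ve h)$, and the expectation is $(1+O_t(\eta)+o(1))\FS(\ve h)N/L^s$. In the same way, \eqref{eq:expected} is replaced by $3\eta\,\FS(d\ve a)N/L^k+o(N/L^k)$. If a singular series vanishes then so does the corresponding count, and otherwise the series is $\gg_t1$. The concentration argument now finishes the proof as before.
\end{proof}

\section{Planting a parity constraint}\label{sec:plant}

Let $\Gamma$ be the compact group of all tuples $\phi=(\phi_1,\dots,\phi_k)$ of functions $\phi_i:\Z\to\R/\Z$ satisfying
\[ \phi_1(x+a_1d)+\dots+\phi_k(x+a_kd)=0\qquad(x,d\in\Z). \]
We equip it with its Haar probability measure. The defining relations are the only short ones.

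\begin{lemma}[Short relations]\label{lem:relations}
Let $1\leq s\leq k$, let $n_1,\dots,n_s$ be distinct integers, and let $i_j\in[k]$ and $\epsilon_j\in\{\pm1\}$ for $1\leq j\leq s$. The character $\phi\mapsto\sum_j\epsilon_j\phi_{i_j}(n_j)$ of $\Gamma$ is trivial if and only if $s=k$, the indices $i_j$ are distinct, the signs $\epsilon_j$ are equal, and there is a copy $e$ with $n_j=\pi_{i_j}(e)$ for all $j$.
\end{lemma}

\begin{proof}
The conditions are clearly sufficient. Suppose that the character is trivial, and let $0\leq r\leq k-2$. If $\beta\in\R^k$ satisfies $\sum_i\beta_ia_i^l=0$ for $0\leq l\leq r$, then the functions $\phi_i(n)=\beta_in^r$ define an element of $\Gamma$. The same holds for every real multiple of $\beta$. Therefore $\beta$ is orthogonal to the vector with entries
\[ P_r(i)=\sum_{j:\,i_j=i}\epsilon_jn_j^r. \]
By duality, $P_r(i)=Q_r(a_i)$ for a real polynomial $Q_r$ of degree at most $r$. In particular $P_0$ is constant.

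Suppose that $P_0\neq0$. Then every index occurs among the $i_j$. So $s=k$, every index occurs exactly once, and the signs agree. The case $r=1$ gives $n_j=x+a_{i_j}d$ for some real $x,d$. The differences of the $a_i$ have no common factor, so $d$ and $x$ are integers. Also $d\neq0$, since the $n_j$ are distinct.

Suppose instead that $P_0=0$. Let $u\geq1$ be the number of indices that occur. Each of them occurs equally often with the two signs. Choose one such index, and say that it occurs $b$ times with each sign. Then $2b+2(u-1)\leq k$, and since $k\geq3$ we obtain
\[ b\leq\lfloor k/2\rfloor-u+1\leq k-u-1. \]
For $r\leq k-u-1$ the polynomial $Q_r$ has at least $k-u$ roots, and so it vanishes. Thus two disjoint sets of $b$ integers have the same power sums of degrees $1,\dots,b$. This is impossible, by Newton's identities.
\end{proof}

A \emph{labelling} assigns a vector $\sigma(n)\in\{\pm1\}^k$ to each $n\in B$. The \emph{parity} of a copy $e$ in $B$ is
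\[ \chi_e(\sigma)=\prod_{i=1}^k\sigma_i(\pi_i(e)). \]
For $T\subset B$, let $E(T)$ be the set of copies $e$ with $\supp e\subset T$. Note that $|E(T)|\leq|T|^2$. Let $\CG$ be the family of all subsets of $B$ of size at most $t$ which are supports of even covers.

\begin{lemma}[The planted set]\label{lem:planted}
Let $t\geq k$ and $\eta>0$. There is a constant $K=K(k,t,\eta)$ such that, for $0<\alpha\leq1/K$, there is a random pair $A_0\subset S_0\subset B$ with the following properties.
\begin{enumerate}
\item $\prob(T\subset S_0)\leq(K\alpha)^{|T|}$ for every $T\subset B$.
\item $\prob(T\subset S_0)=(1\pm\eta)\alpha^{|T|}$ if $T\subset B$, $|T|\leq t$, and $T$ contains no member of $\CG$.
\item $\prob(n\in A_0)=2^{-k}\alpha$ for every $n\in B$.
\item $\prob(\supp e\subset A_0)\leq\eta\alpha^k$ for every copy $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in\Gamma$, $n\in\Z$ and $s\in\{\pm1\}^k$, put
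\[ g_\phi(n,s)=\frac1k\sum_{i=1}^ks_i\cos(2\pi\phi_i(n)), \]
so that $|g_\phi|\leq1$. Let $|T|\leq t$ and $0\leq\tau\leq1$. Expand the product below, and apply Lemma~\ref{lem:relations} to the terms of degree at most $k$ in $\tau$. For every labelling $\sigma$ this gives
\begin{equation}\label{eq:onefactor}
\E_{\phi\in\Gamma}\prod_{n\in T}\big(1+\tau g_\phi(n,\sigma(n))\big)=1+\kappa\tau^k\sum_{e\in E(T)}\chi_e(\sigma)+O(2^t\tau^{k+1}),
\end{equation}
where $\kappa=2(2k)^{-k}$. When $|T|=1$ the left side is exactly $1$.

Choose $\beta>0$ so that $\theta=\tanh\beta$ is at least $1-\eta/2$. Let $J$ be a large integer, and define $\tau_1,\tau_2\in(0,1)$ by
\[ \kappa J\tau_1^k=\log\cosh\beta,\qquad\kappa J\tau_2^k=\beta. \]
Let $\iota=(-1,1,\dots,1)$. The constant labelling $\iota$ gives every copy parity $-1$, and multiplying all labels coordinatewise by $\iota$ reverses every parity. Choose $\phi^1,\dots,\phi^J,\psi^1,\dots,\psi^J$ independently from $\Gamma$, and set
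\[ \mu(n,s)=\prod_{j=1}^J\big(1+\tau_1g_{\phi^j}(n,\iota)\big)\big(1+\tau_2g_{\psi^j}(n,\iota s)\big). \]
Then $0\leq\mu\leq4^J$. By independence and \eqref{eq:onefactor}, we have uniformly in $T$ and $\sigma$ that
\begin{equation}\label{eq:gibbs}
\begin{aligned}
\E\prod_{n\in T}\mu(n,\sigma(n))&=\prod_{e\in E(T)}\frac{\exp(-\beta\chi_e(\sigma))}{\cosh\beta}+O_{k,t,\beta}(J^{-1/k})\\
&=\prod_{e\in E(T)}\big(1-\theta\chi_e(\sigma)\big)+O_{k,t,\beta}(J^{-1/k}).
\end{aligned}
\end{equation}
Fix $J$ so that the error is at most $\eta/2$, and put $K=4^J$.

Now choose $\sigma$ uniformly at random, independently of $\mu$. Given $\mu$ and $\sigma$, put each $n\in B$ into $S_0$ independently with probability $\alpha\mu(n,\sigma(n))$. Let $A_0$ consist of the elements of $S_0$ with label $(1,\dots,1)$. Properties (1) and (3) are immediate. If all points of a copy have label $(1,\dots,1)$, then \eqref{eq:gibbs} with $T=\supp e$ is at most $1-\theta+\eta/2\leq\eta$. This gives (4).

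For (2), we average \eqref{eq:gibbs} over $\sigma$. For nonempty $E\subset E(T)$, the mean of $\prod_{e\in E}\chi_e(\sigma)$ is zero unless $E$ is an even cover. So if $T$ contains no member of $\CG$, the main term has mean $1$.
\end{proof}

\section{Correcting the rare correlations}\label{sec:correct}

In this section we prove Proposition~\ref{prop:model}. The only incorrect correlations of $S_0$ are on sets containing a member of $\CG$. We show that such sets are rare, and replace $S_0$ by a truly random set where they occur.

\begin{lemma}\label{lem:rare}
If $\rho(\ve a)\geq m\geq2$ and $|B|\leq\alpha^{-m}$, then for every $n\in B$,
\[ \sum_{X\in\CG:\,n\in X}\alpha^{|X|-1}\ll_t\alpha. \]
\end{lemma}

\begin{proof}
Let $X=\supp E$ for an even cover $E$, and list its elements as $n_1=n,n_2,\dots,n_s$. Each $e\in E$ determines a tuple $(j_1,\dots,j_k)$ by $\pi_i(e)=n_{j_i}$. Call the set of these tuples the type. There are $O_t(1)$ types.

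For a given type, let $V\subset\Q^s$ be the space of vectors $y$ such that, for every tuple in the type, $(y_{j_1},\dots,y_{j_k})$ equals $(\pi_1(w),\dots,\pi_k(w))$ for some $w\in\Q^2$. Recording these vectors $w$ embeds $V$ linearly in $\CC(E)$, and so $\dim V\leq s/m$. Since $V$ contains the constant vectors, its slice $y_1=n$ has dimension $\dim V-1$. The slice therefore has at most $|B|^{s/m-1}\leq\alpha^{m-s}$ points in $B^s$. Hence each type contributes at most $\alpha^{m-1}\leq\alpha$.
\end{proof}

A member of $\CG$ may have a subset with many extensions to members of $\CG$. The next lemma removes this difficulty by passing to such subsets.

\begin{lemma}\label{lem:minimal}
Assume the hypotheses of Lemma~\ref{lem:rare}, and put $\eps=\alpha^{1/(2t)}$. If $\alpha$ is small enough, there is a family $\CF$ of nonempty subsets of $B$ such that every member of $\CG$ contains a member of $\CF$, and
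\begin{equation}\label{eq:extensions}
\sum_{F\in\CF:\,F\supsetneq U}\alpha^{|F|-|U|}\leq\eps\qquad\text{for every nonempty }U\subset B.
\end{equation}
\end{lemma}

\begin{proof}
For $s=t,t-1,\dots,2$ in turn, call a set $U\subset B$ of size $s$ \emph{bad} if $U\in\CG$, or if the sum of $\alpha^{|F|-|U|}$ over the bad sets $F\supsetneq U$ exceeds $\eps$. No other sets are bad. Fix $n$, and let $m_s$ be the sum of $\alpha^{|U|-1}$ over the bad sets $U\ni n$ with $|U|\geq s$. A bad set has at most $2^t$ subsets, so Lemma~\ref{lem:rare} gives
\[ m_s\leq m_{s+1}+O_t(\alpha)+2^t\eps^{-1}m_{s+1},\qquad m_{t+1}=0. \]
Thus $m_2\ll_t\alpha\eps^{-t}=\alpha^{1/2}$, and so $m_2\leq\eps$ for small $\alpha$.

Let $\CF$ be the family of minimal bad sets. For $|U|=1$, \eqref{eq:extensions} follows from $m_2\leq\eps$. If $|U|\geq2$ and the sum is nonempty, then $U$ is not bad by minimality, and \eqref{eq:extensions} holds by definition.
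\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Take $A_0\subset S_0$ and $K$ from Lemma~\ref{lem:planted}, with $\eta/2$ in place of $\eta$. Let $R$ be an independent random set, containing each element of $B$ independently with probability $\alpha$. Put $Z=S_0\cup R$. Then $\prob(X\subset Z)\leq((K+1)\alpha)^{|X|}$ for all $X$. For $X\subset B$, let $X^*$ be the union of the members of $\CF$ contained in $X$. Define
\[ S=(S_0\setminus Z^*)\cup(R\cap Z^*),\qquad A=A_0\setminus Z^*. \]
Then $A\subset S$, and property (3) is inherited from $A_0$.

Let $|T|\leq t$. Let $\Omega_T$ be the event that $T\subset Z$ and that some $F\in\CF$ with $F\subset Z$ meets $T$ without being contained in $T$. Sum over the possible sets $U=F\cap T$ and use \eqref{eq:extensions}. This gives
\begin{equation}\label{eq:stray}
\prob(\Omega_T)\leq2^t(K+1)^{2t}\eps\,\alpha^{|T|}.
\end{equation}
If $T\subset Z$ and $\Omega_T$ fails, then $Z^*\cap T=T^*$. So outside $\Omega_T$ we have $T\subset S$ if and only if $T^*\subset R$ and $T\setminus T^*\subset S_0$. The set $T\setminus T^*$ contains no member of $\CF$, and hence no member of $\CG$. Therefore
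\[ \prob(T\subset S)=\alpha^{|T^*|}\cdot(1\pm\eta/2)\alpha^{|T\setminus T^*|}+O(\prob(\Omega_T)). \]
Since $\eps\to0$ as $\alpha\to0$, this proves (1).

Members of $\CF$ have at least two elements. Hence $\prob(n\in Z^*)=\prob(\Omega_{\{n\}})$, and (2) also follows from \eqref{eq:stray}.
\end{proof}

\section{Even covers of typical patterns}\label{sec:covers}

In this section we prove Proposition~\ref{prop:rho}. We first show that an even $I$-cover must be large when $I$ is large. We then convert this into a bound for $\dim\CC(E)$ by reducing modulo $2$.

\subsection{Doubly connected subgraphs}

Call an edge-coloured graph \emph{doubly connected} if it has at least two vertices, and its colours can be split into two classes each of which forms a connected spanning subgraph.

\begin{lemma}\label{lem:graph}
There is an absolute constant $C_1$ with the following property. Suppose that a graph on $n\geq2$ vertices is the union of $r\geq C_1\log n\log\log(16n)$ disjoint perfect matchings, each with its own colour. Then it has a doubly connected induced subgraph.
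\end{lemma}

\begin{proof}
Put $\lambda=1/(4\log n)$, and write $e(U)$ for the number of edges inside a vertex set $U$. Choose a nonempty vertex set $W$ maximizing $e(W)/|W|-\lambda r\log|W|$. This quantity is $r/4$ for the whole graph and $0$ for a single vertex, so $|W|\geq2$. From now on we work in the graph induced on $W$.

For a partition $\CU$ of $W$, put
\[ \Ent(\CU)=\sum_{U\in\CU}\frac{|U|}{|W|}\log\frac{|W|}{|U|}. \]
By maximality, $e(U)\leq|U|\big(e(W)/|W|-\lambda r\log(|W|/|U|)\big)$ for each $U\in\CU$. Summing over $U$, we find that
\begin{equation}\label{eq:crossing}
\#\{\text{edges joining different parts of }\CU\}\geq\lambda r|W|\Ent(\CU).
\end{equation}
Draw colours independently and uniformly at random. Let $\CU$ be the partition of $W$ into the components formed by the colours drawn so far. We claim that, with probability at least $4/5$, it has a single part after $O(\lambda^{-1}\log\log(16n))$ draws.

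Suppose that the next colour has $y$ edges joining different parts. Within each new component $X$, set aside one largest old part. Each of the other old parts $U\subset X$ has $|U|\leq|X|/2$, and contributes $|U|\log(|X|/|U|)\geq|U|\log2$ to the decrease in $|W|\Ent(\CU)$. Each of the $y$ disjoint edges has an endpoint in one of these other parts. So $|W|\Ent(\CU)$ decreases by at least $y\log2$. By \eqref{eq:crossing}, each draw multiplies the expectation of $\Ent(\CU)$ by at most $1-\lambda\log2$. Initially $\Ent(\CU)\leq\log n$. After $O(\lambda^{-1}\log\log(16n))$ draws we therefore have $\Ent(\CU)\leq1/10$ with probability at least $9/10$. In that case some component has at least $e^{-1/10}|W|\geq9|W|/10$ vertices.

Suppose now that $s$ vertices lie outside this component, where $1\leq s\leq|W|/10$. Apply \eqref{eq:crossing} to the partition formed by the component and its complement. It shows that the next draw decreases $s$ by at least $h(s)=\lambda s\log(|W|/s)$ in expectation. The function $h$ is increasing in this range, so $\sum_{j\leq s}1/h(j)$ decreases by at least $1$ in expectation. Hence the expected number of further draws needed is at most
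\[ \sum_{1\leq j\leq|W|/10}\frac1{\lambda j\log(|W|/j)}\ll\lambda^{-1}\log\log(16n). \]
The claim follows from Markov's inequality.

If $C_1$ is large, the number of draws in the claim is at most $\lfloor r/2\rfloor$. So a uniformly random set of $\lfloor r/2\rfloor$ colours connects $W$ with probability at least $4/5$. The same is true of its complement. Thus for some choice both sets connect $W$.
\end{proof}

\subsection{Typical patterns}

Fix an absolute constant $c_0>0$ so small that $n_k=\exp(c_0k/\log k)$ satisfies
\begin{equation}\label{eq:nk}
C_1\log n_k\log\log(16n_k)\leq k/3
\end{equation}
for all large $k$. Consider a doubly connected graph with colours in $[k]$ and vertex set $W$, where $|W|\leq n_k$. Attach to it the linear system
\begin{equation}\label{eq:system}
(x_u-x_v)+a_i(d_u-d_v)=0\qquad\text{for each edge $uv$ of colour $i$},
\end{equation}
in the $2|W|$ unknowns $x_u,d_u$. If we substitute $a_i=0$ on one colour class and $a_i=1$ on the other, then $x_u$ and $x_u+d_u$ are forced to be constant. Hence some minor of order $2|W|-2$ is a nonzero polynomial in $a_1,\dots,a_k$. Let $F_k\in\Z[a_1,\dots,a_k]$ be the product of one such minor for each of the finitely many graphs.

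\begin{definition}[Typical patterns]\label{def:typical}
A pattern $\ve a\in\Z^k$ is \emph{typical} if $F_k(\ve a)\neq0$, at least $k/3$ of its entries are even, and at least $k/3$ are odd.
\end{definition}

The vectors with $F_k(\ve a)=0$ or with a repeated entry have density zero in $\Z^k$. Those whose entries are all congruent modulo some prime have upper density at most $\sum_pp^{1-k}\ll2^{-k}$. By Hoeffding's inequality, the parity condition fails on a set of density at most $2e^{-k/18}$. So the typical patterns have lower density $1-O(e^{-k/18})$, as stated in the introduction.

\begin{lemma}\label{lem:large}
Let $\ve a$ be typical and $|I|\geq k/3$. Then every even $I$-cover has more than $n_k$ elements.
\end{lemma}

\begin{proof}
Let $E$ be an even $I$-cover with $|E|\leq n_k$. For each $i\in I$, pair up the elements of each fibre of $\pi_i|_E$, and give the resulting perfect matching the colour $i$. The matchings are disjoint, because any two of the maps $\pi_i$ determine a point of $\Z^2$. By Lemma~\ref{lem:graph} and \eqref{eq:nk}, there is a doubly connected subgraph on some $W\subset E$. The coordinates of the points of $W$ form a nonconstant solution of \eqref{eq:system}. But $F_k(\ve a)\neq0$, so the system has only the constant solutions.
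\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Let $E$ be an even cover. Let $I_0$ and $I_1$ be the sets of indices for which $a_i$ is even and odd, respectively. For $I\in\{I_0,I_1\}$, join $e,e'\in E$ if $\pi_i(e)=\pi_i(e')$ for some $i\in I$, and let $c(I)$ be the number of components.

The equations \eqref{eq:deform} have integer coefficients, and their rank cannot increase on reduction modulo $2$. Write $w(e)=(x_e,d_e)$. Modulo $2$, the equations say that $x_e$ is constant on the components for $I_0$, and that $x_e+d_e$ is constant on the components for $I_1$. Therefore
\[ \dim\CC(E)\leq c(I_0)+c(I_1). \]
Fix $I\in\{I_0,I_1\}$ and distinct $i,i'\in I$. Each component $E'$ for $I$ is an even $I$-cover. By Lemma~\ref{lem:large},
\[ |\pi_i(E')|+|\pi_{i'}(E')|\geq2\big(|\pi_i(E')|\,|\pi_{i'}(E')|\big)^{1/2}\geq2|E'|^{1/2}\geq2n_k^{1/2}. \]
As $E'$ varies, the sets $\pi_i(E')$ are disjoint subsets of $\supp E$, and so are the sets $\pi_{i'}(E')$. Hence $c(I)\leq n_k^{-1/2}|\supp E|$. We conclude that $\rho(\ve a)\geq n_k^{1/2}/2$.
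\end{proof}

\begin{remark}[Arithmetic progressions]\label{rem:AP}
For $\ve a=(0,1,\dots,k-1)$, the maps $\pi_i$ have at most $k^2X$ nonempty fibres in total on $[X]^2$. By linear algebra modulo $2$, this square contains an even cover when $X=k^2+1$. So $\rho(\ve a)\ll k^3$, and our construction cannot give more than a polynomial exponent for $k$-APs.
\end{remark}

\section{Narrow patterns in rough numbers}\label{sec:rough}

We now prove Theorem~\ref{thm:rough}. In this section $\ve a$ is an arbitrary pattern. Let $H$ be a large integer, and put
\[ y=H^{1/(10k2^k)},\qquad P=\prod_{p\leq y}p,\qquad v_0=\frac{H}{\log H}. \]
For $b\in\Z$, let $V_b=\{n\in[H]:(b+n,P)=1\}$. All estimates below are uniform in $b$.

\subsection{Sifting by the small primes}

We quote two results. The first is the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite[Theorem~3.1]{CFZ15}. Let $M\to\infty$ be prime, and let $0\leq f\leq\nu$ be functions on $\Z/M\Z$ with $\E f\gg1$. Consider the $k2^{k-1}$ linear forms
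\begin{equation}\label{eq:forms}
\sum_{i\neq j}(a_i-a_j)s_i^{(\omega_i)}\qquad\big(j\in[k],\ \omega\in\{0,1\}^{[k]\setminus\{j\}}\big)
\end{equation}
in $2k$ variables. If the product of $\nu$ over every subfamily of these forms has average $1+o(1)$ on $(\Z/M\Z)^{2k}$, then $\E_{x,d}\prod_if(x+a_id)\gg1$.

The second is the Goldston--Y{\i}ld{\i}r{\i}m estimate \cite[Proposition~9.5]{GT08}. Put $\Lambda_y(n)=\sum_{q\mid n,\,q\leq y}\mu(q)\log(y/q)$, where $\mu$ is now the M\"obius function. Let $W=\prod_{p\leq w}p$, where $w\to\infty$ sufficiently slowly. If $\psi_1,\dots,\psi_l$ are fixed, nonzero, pairwise non-proportional integer linear forms, then
\begin{equation}\label{eq:GY}
\E_{\ve s\in\Omega}\prod_{j=1}^l\frac{\varphi(W)}{W\log y}\Lambda_y\big(W(\psi_j(\ve s)+b_j)+1\big)^2=1+o(1),
\end{equation}
uniformly in the integers $b_j$ and in boxes $\Omega$ whose sides have length at least $y^{10l}$.

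\begin{lemma}[Supersaturation]\label{lem:super}
Let $\eps>0$ and let $H$ be sufficiently large. Every $U\subset V_b$ with $|U|\geq\eps v_0$ contains $\gg_\eps H^2/(\log H)^k$ copies of $\ve a$.
\end{lemma}

\begin{proof}
If not, there is a sequence of such sets, with $H\to\infty$, containing $o(H^2/(\log H)^k)$ copies. Let $w\to\infty$ so slowly that this number is also $o(H^2/(W^2(\log H)^k))$.

Choose $r\in[W]$ with $(b+r,W)=1$ such that $U'=\{u\geq0:Wu+r\in U\}$ has at least $|U|/\varphi(W)$ elements. Let $M$ be a prime in $[C'H/W,2C'H/W]$, where $C'$ is large in terms of $\ve a$. Identify $\Z/M\Z$ with $\{0,\dots,M-1\}$, and define
\[ \nu(u)=\frac{\varphi(W)}{W\log y}\Lambda_y(Wu+r+b)^2,\qquad f=\frac{\varphi(W)\log y}{W}\,1_{U'}. \]
Then $0\leq f\leq\nu$ and $\E f\gg\eps$.

The value $\Lambda_y(n)$ depends only on which primes $p\leq y$ divide $n$. By the Chinese remainder theorem we may therefore replace $Wu+r+b$ by $W(u+u_0)+1$, for a suitable integer $u_0$. The forms \eqref{eq:forms} are pairwise non-proportional, since they involve different sets of variables. Divide $[0,M)^{2k}$ into boxes with sides of length about $M/Q$, where $Q\to\infty$ slowly. These sides exceed $y^{10k2^{k-1}}=H^{1/2}$. On all but a proportion $O(1/Q)$ of the boxes, reduction modulo $M$ changes each form by a constant, so \eqref{eq:GY} applies. On each remaining box there are $O(1)$ possible constants, so the average is $O(1)$. Hence $\nu$ satisfies the hypothesis of the relative Szemer\'edi theorem.

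It follows that there are $\gg_\eps M^2/(\log H)^k$ pairs $(x,d)$ modulo $M$ with every $x+a_id$ in $U'$. At most $M$ of them have $d=0$. For each of the others, the corresponding elements $u_i\in U'$ satisfy
\[ (a_2-a_1)(u_i-u_1)\equiv(a_i-a_1)(u_2-u_1)\pmod M. \]
Since $C'$ is large, these congruences are equalities. The differences of the $a_i$ have no common factor, so $(u_1,\dots,u_k)$ is a copy of $\ve a$ in $\Z$. Thus $U$ contains $\gg_\eps H^2/(W^2(\log H)^k)$ copies, which is a contradiction.
\end{proof}

\subsection{Counting sets with no copy}

We use the container theorem of Balogh, Morris and Samotij \cite[Theorem~2.2]{BMS15} in the following form. Let $\CH$ be a $k$-uniform hypergraph with $v$ vertices and $e>0$ edges, and let $\Delta_j$ be the largest number of edges containing $j$ given vertices. Suppose that $u\geq\gamma v$, and that every set of at least $u$ vertices spans at least $\gamma e$ edges. Suppose also that $\Delta_j\leq\gamma^{-1}\tau^{j-1}e/v$ for $1\leq j\leq k$, where $\tau\in(0,1)$. Then every independent set $T$ has a subset $T_0$ of size $O_{k,\gamma}(\tau v)$ such that $T\setminus T_0$ lies in a set of fewer than $u$ vertices which depends only on $T_0$.

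\begin{lemma}\label{lem:count}
For each $\eps\in(0,1)$ there is a constant $C_2$ such that the following holds for large $H$ and all integers $m\geq C_2H^{(k-2)/(k-1)}$. At most $(4\eps v_0)^m/m!$ subsets of $V_b$ of size $m$ contain no copy of $\ve a$.
\end{lemma}

\begin{proof}
We may assume that $v=|V_b|\geq\eps v_0$, as the bound is trivial otherwise. The upper bound sieve gives $v\leq C_3v_0$ for a constant $C_3\geq1$. Let $\CH$ be the hypergraph on $V_b$ whose edges are the supports of copies.

Fix $n\in V_b$ and $i\in[k]$. A copy in $V_b$ with $i$th point $n$ has $|d|\leq H$. For each prime $p\leq y$ not dividing any difference of the $a_j$, the number $d$ avoids the $k-1$ classes $-(b+n)(a_j-a_i)^{-1}\bmod p$ with $j\neq i$. These classes are distinct, because $p\nmid b+n$. So the upper bound sieve gives $\Delta_1\ll H/(\log H)^{k-1}$. Together with Lemma~\ref{lem:super}, this shows that $e/v\asymp_\eps H/(\log H)^{k-1}$, and that every set of at least $\eps v_0$ vertices spans $\gg_\eps e$ edges. Also $\Delta_j\leq k^2$ for $j\geq2$.

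The container theorem therefore applies with $u=\eps v_0$ and $\tau=H^{-1/(k-1)}\log H$. The sets $T_0$ have size at most $\ell=O_\eps(H^{(k-2)/(k-1)})$. Hence the number of independent sets of size $m$ is at most
\[ \sum_{j\leq\ell}\frac{(C_3v_0)^j}{j!}\cdot\frac{(\eps v_0)^{m-j}}{(m-j)!}\leq\frac{(2\eps v_0)^m}{m!}\Big(\frac{C_3}{\eps}\Big)^{\ell}. \]
The last factor is at most $2^m$ when $C_2$ is large.
\end{proof}

\subsection{Sifting by the large primes}

\begin{lemma}\label{lem:sieve}
Let $z>H$, where $H$ is large. Let $T\subset[H]$ have size $m\geq1$. Let $x$ be chosen uniformly from a progression with common difference $P$ and length $Y\geq z^{8m}$. Then the probability that no prime in $(H,z]$ divides any element of $x+T$ is at most $4(2\log H/\log z)^m$.
\end{lemma}

\begin{proof}
The event excludes exactly $m$ classes modulo each prime $p\in(H,z]$, and none of these primes divides $P$. Put $Q=z^{4m}$. By the large sieve \cite{MV73}, the number of surviving $x$ is at most $(Y+Q^2)/\mathcal L\leq2Y/\mathcal L$, where
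\[ \mathcal L=\sum_{q\leq Q}\ \prod_{p\mid q}\frac{m}{p-m} \]
and $q$ runs over products of distinct primes in $(H,z]$.

Form a random such $q$ by including each prime $p$ independently with probability $m/p$. Then $\prob(q\leq Q)=\mathcal L\prod_{H<p\leq z}(1-m/p)$. We have $\E\log q\leq m\sum_{p\leq z}(\log p)/p\leq2m\log z$, so this probability is at least $1/2$. The probability in the lemma is thus at most
\[ 4\prod_{H<p\leq z}\Big(1-\frac mp\Big)\leq4\exp\Big(-m\sum_{H<p\leq z}\frac1p\Big). \]
The result follows from Mertens' theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We may assume that $\delta\leq1$. Put
\[ \eps=\frac{\delta}{300},\qquad H=\lceil C_4(\log z)^{k-1}\rceil,\qquad m=\Big\lfloor\frac{\delta H}{4\log z}\Big\rfloor. \]
Choose $C_4=C_4(\ve a,\delta)$ so large that $m\geq\delta H/(8\log z)$ and $m\geq C_2H^{(k-2)/(k-1)}$. If $z$ is bounded in terms of $\ve a$ and $\delta$, the result follows from Szemer\'edi's theorem applied in an interval of bounded length. So we may assume that $H$ is large and that $z>H$. By taking $C$ large, we may also assume that $H\leq C(\log z)^{k-1}$ and $\log N\geq3H$. Then $N\geq Pz^{8m}$.

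Let $A$ be the given set, and suppose that it contains no copy with $|d|\leq H$. Choose $x$ uniformly from an interval of integers which contains $[-H,N]$, and whose length is a multiple of $P$ not exceeding $2N$. Put $A_x=\{n\in[H]:x+n\in A\}$. Then $\E|A_x|\geq\delta H/(2\log z)\geq2m$. Since $\binom sm\geq\max(s-m,0)^m/m!$, Jensen's inequality gives
\[ \E\binom{|A_x|}{m}\geq\frac{m^m}{m!}. \]

Now condition on $x\equiv b\pmod P$. Every subset of $A_x$ of size $m$ lies in $V_b$ and contains no copy of $\ve a$. Lemma~\ref{lem:count} bounds the number of such sets, and Lemma~\ref{lem:sieve} bounds the probability that any one of them lies in $A_x$. Averaging over $b$, we obtain
\[ \E\binom{|A_x|}{m}\leq\frac{(4\eps v_0)^m}{m!}\cdot4\Big(\frac{2\log H}{\log z}\Big)^m=\frac4{m!}\Big(\frac{8\eps H}{\log z}\Big)^m. \]
The two bounds imply that $m\leq32\eps H/\log z<\delta H/(8\log z)$. This contradiction completes the proof.
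\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS15}
J.~Balogh, R.~Morris, and W.~Samotij.
\newblock Independent sets in hypergraphs.
\newblock {\em J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{CFZ15}
D.~Conlon, J.~Fox, and Y.~Zhao.
\newblock A relative Szemer\'edi theorem.
\newblock {\em Geom. Funct. Anal.}, 25:733--762, 2015.

\bibitem{CG16}
D.~Conlon and W.~T. Gowers.
\newblock Combinatorial theorems in sparse random sets.
\newblock {\em Ann. of Math. (2)}, 184:367--454, 2016.

\bibitem{GT08}
B.~Green and T.~Tao.
\newblock The primes contain arbitrarily long arithmetic progressions.
\newblock {\em Ann. of Math. (2)}, 167:481--547, 2008.

\bibitem{MPS08}
J.~Matou\v{s}ek, A.~P\v{r}\'{\i}v\v{e}tiv\'y, and P.~\v{S}kovro\v{n}.
\newblock How many points can be reconstructed from $k$ projections?
\newblock {\em SIAM J. Discrete Math.}, 22:1605--1623, 2008.

\bibitem{MV73}
H.~L. Montgomery and R.~C. Vaughan.
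\newblock The large sieve.
\newblock {\em Mathematika}, 20:119--134, 1973.

\bibitem{SSTZ21}
A.~Sah, M.~Sawhney, J.~Tidor, and Y.~Zhao.
\newblock A counterexample to the Bollob\'as--Riordan conjectures on sparse graph limits.
\newblock {\em Combin. Probab. Comput.}, 30:796--799, 2021.

\bibitem{ST15}
D.~Saxton and A.~Thomason.
\newblock Hypergraph containers.
\newblock {\em Invent. Math.}, 201:925--992, 2015.

\bibitem{Sch16}
M.~Schacht.
\newblock Extremal results for random discrete structures.
\newblock {\em Ann. of Math. (2)}, 184:333--365, 2016.

\bibitem{Shao17}
X.~Shao.
\newblock Narrow arithmetic progressions in the primes.
\newblock {\em Int. Math. Res. Not. IMRN}, 2017(2):391--428, 2017.

\bibitem{Shao26a}
X.~Shao.
\newblock Narrower arithmetic progressions in the primes.
\newblock arXiv:2611.23488, 2026.

\bibitem{Shao26b}
X.~Shao.
\newblock Gowers-uniform sets with few arithmetic progressions.
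\newblock arXiv:2611.29676, 2026.

\bibitem{TZ15}
T.~Tao and T.~Ziegler.
\newblock Narrow progressions in the primes.
\newblock In {\em Analytic Number Theory}, pages 357--379. Springer, 2015. arXiv:1409.1327.

\end{thebibliography}

\end{document}
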